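# The Complexity of Steady-State Equilibria in Search-and-Matching Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the complexity of computing a steady state of the Shimer–Smith search-and-matching market with finitely many types. For every interest rate, meeting rate and separation rate, and every interior split of the surplus, the problem is **PPAD**-complete at a constant accuracy. This holds even in two-sided markets where each type has at most 19 compatible types. The hardness survives random perturbations of the input.

We also locate the boundary of the hardness. In a two-parameter family containing all these markets, there is exactly one exception: the efficient benchmark, where agents are perfectly patient and each partner is credited with the whole surplus. There the problem has a fully polynomial-time approximation scheme, and it is **CLS**-complete when the accuracy is given in binary.

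## 1 Introduction

A *search market* [16] with $n$ types of agents is given by three objects.

- A *compatibility graph* on the types, possibly with loops. Only adjacent types can form a match.
- A *mass* $\ell_x>0$ for each type $x$.
- A *flow output* $f_{xy}=f_{yx}\ge 0$ for each edge $\{x,y\}$.

Time is continuous. If a mass $u_y$ of type $y$ is unmatched, then each unmatched agent meets agents of type $y$ at rate $\rho u_y$. Matches dissolve at rate $\delta>0$, and agents discount at rate $r\ge0$. An agent of type $x$ receives a share $\beta_x$ of the surplus of her match.

A steady state has three parts: the *stocks* $u_x\ge0$, the *flow values* $w_x\ge0$ of being unmatched, and the probabilities $\alpha_{xy}=\alpha_{yx}\in[0,1]$ that a meeting ends in a match. The *surplus* of a pair is
$$s_{xy}=f_{xy}-w_x-w_y .$$
We measure masses in units of $\delta/\rho$ and define the *weight* of type $x$ as $\theta_x=\beta_x\,\delta/(r+\delta)$. Then $(\mathbf u,\mathbf w,\boldsymbol\alpha)$ is an *$\epsilon$-equilibrium* if, for all types $x$ and all edges $\{x,y\}$,

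$$\Big|\,u_x\Big(1+\sum_{y\sim x}\alpha_{xy}u_y\Big)-\ell_x\Big|\le\epsilon, \tag{B}$$

$$\Big|\,w_x-\theta_x\sum_{y\sim x}u_y\,[s_{xy}]_+\Big|\le\epsilon, \tag{V}$$

$$s_{xy}>\epsilon\ \Rightarrow\ \alpha_{xy}=1,\qquad\qquad s_{xy}<-\epsilon\ \Rightarrow\ \alpha_{xy}=0. \tag{M}$$

Condition (B) balances the creation and destruction of matches. Condition (V) equates the value of search with the surplus it is expected to bring. Condition (M) says that profitable matches form and unprofitable ones do not. An *equilibrium* is a $0$-equilibrium.

The market is *two-sided with weights $(\theta_L,\theta_R)$* if its graph is bipartite with sides $L$ and $R$, and these are the weights on the two sides. Bargaining gives $\theta_L+\theta_R\le1$, but we allow any weights in $(0,1]$. At $(1,1)$, the equilibrium conditions are the first-order conditions for maximizing steady-state output. In the original one-sided model of [16], all pairs are compatible and every weight is $\delta/(2(r+\delta))$.

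Without frictions, the two-sided market is the assignment game, and its equilibria solve a linear program [1, 15]. With frictions, existence is proved by a fixed-point theorem [12, 16], and applications such as [9] find equilibria numerically.

**Question 1 (Polynomial Search Equilibria?).** *Can an $\epsilon$-equilibrium be computed in time polynomial in $n$ and $1/\epsilon$, or at least in polynomial time for each fixed $\epsilon$?*

Masses and outputs are estimated from data, so one might hope that hard instances disappear under noise, in the sense of smoothed analysis [18].

**Question 2 (Smoothed Polynomial Search Equilibria?).** *Can an equilibrium be approximated efficiently after the masses and outputs are randomly perturbed?*

We answer both questions. For all weights other than $(1,1)$, the problem is **PPAD**-complete for a constant $\epsilon$ (Theorem 4.4), and it stays hard under perturbation (Theorem 4.7). At $(1,1)$, it has a fully polynomial-time approximation scheme and is **CLS**-complete (Theorem 4.5). To our knowledge, these are the first complexity results for the model.

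The obstacle to a hardness proof is reciprocity. An output belongs to a pair, and a match drains both stocks, so every influence in the market runs in both directions. At weights $(1,1)$, this reciprocity yields a potential function. We exploit the one asymmetry that other weights leave. In a thin market, a change in a *value* passes through an intermediate type $z$ with an extra factor $\theta_z$, compared with a change in a *stock*. When $\theta_z\neq1$, this lets us cancel the backward influence and simulate an arbitrary linear threshold system.

## 2 Notations

Bold letters denote vectors and matrices. We also use the following.

- $[s]_+=\max(s,0)$, and $y\sim x$ means that $\{x,y\}$ is an edge.
- $\Lambda$ is the largest of $1$, the masses and the outputs of a market.
- All inputs are rational, and $0<\epsilon\le1$ in computational problems.
- The weights $\theta_L,\theta_R\in(0,1]$ are fixed rationals. Constants may depend on them.

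The class **PPAD** was defined in [14]. We use the identity **CLS** = **PPAD** $\cap$ **PLS** [5].

## 3 Threshold Systems

**Definition 3.1 (Threshold system).** A *threshold system* is an affine map $H(\boldsymbol\alpha)=\mathbf c+\mathbf M\boldsymbol\alpha$ on $[0,1]^V$. A point $\boldsymbol\alpha$ is a *$\gamma$-solution* if, for all $v\in V$,
$$H_v(\boldsymbol\alpha)>\gamma\Rightarrow\alpha_v=1,\qquad H_v(\boldsymbol\alpha)<-\gamma\Rightarrow\alpha_v=0 .$$
Distinct indices $v,v'$ are *neighbors* if $m_{vv'}\ne0$ or $m_{v'v}\neq0$. For $D,B\ge1$, the system is *$(D,B)$-bounded* if each index has at most $D$ neighbors and all entries of $\mathbf c$ and $\mathbf M$ lie in $[-B,B]$.

In the Pure-Circuit problem, each variable is the output of exactly one gate, and the inputs and outputs of a gate are distinct. One must assign values in $\{0,1,\bot\}$ that satisfy two kinds of gates.

- A NAND gate outputs $1$ if some input is $0$, and outputs $0$ if both inputs are $1$.
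- A PURIFY gate has one input and two outputs. At least one output lies in $\{0,1\}$. If the input lies in $\{0,1\}$, then both outputs equal it.

**Theorem 3.2 (Deligkas–Fearnley–Hollender–Melissourgos [3]; see also [7, Theorem 1]).** *Pure-Circuit is **PPAD**-complete, even if every variable is the input of exactly one gate.*

**Corollary 3.3.** *Finding a $\frac12$-solution of a $(4,6)$-bounded threshold system is **PPAD**-hard.*

*Proof.* For the output of a NAND gate with inputs $v,v'$, use $3-2\alpha_v-2\alpha_{v'}$. For the two outputs of a PURIFY gate with input $v$, use $6\alpha_v-2$ and $6\alpha_v-4$. Read every value strictly between $0$ and $1$ as $\bot$.

The conditions for inputs in $\{0,1\}$ are immediate. In a PURIFY gate, the first output is $1$ if $\alpha_v\ge\frac12$, and the second is $0$ otherwise. ∎

When $\mathbf M$ is symmetric, a $\gamma$-solution is an approximate KKT point for maximizing $\mathbf c^\top\boldsymbol\alpha+\frac12\boldsymbol\alpha^\top\mathbf M\boldsymbol\alpha$ over the cube. In our terminology, the main result of [6] reads as follows.

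**Theorem 3.4 (Fearnley–Goldberg–Hollender–Savani).** *Given a threshold system with symmetric $\mathbf M$, and $\gamma>0$ in binary, finding a $\gamma$-solution is **CLS**-complete.*

Our markets can only simulate systems with a very negative diagonal. The next lemma shows that this costs nothing.

Fix $d\ge0$ and replace each $v\in V$ by two *twins*. Let $I$ be the set of new indices. For $\boldsymbol\alpha\in[0,1]^I$, let $\bar\alpha_v$ be the average over the two twins of $v$. If $i$ and $i'$ are the twins of $v$, put
$$K_i(\boldsymbol\alpha)=H_v(\bar{\boldsymbol\alpha})+d\,(\alpha_{i'}-\alpha_i).$$

**Lemma 3.5 (Twins).** *If $\boldsymbol\alpha$ is a $\gamma$-solution of $K$, then $\bar{\boldsymbol\alpha}$ is a $\gamma$-solution of $H$.*

*Proof.* Name the twins of $v$ so that $\alpha_i\le\alpha_{i'}$. If $H_v>\gamma$, then $K_i>\gamma$, so $\alpha_i=1$ and both twins equal $1$. If $H_v<-\gamma$, then $K_{i'}<-\gamma$, so both twins equal $0$. ∎

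Write $K_i(\boldsymbol\alpha)=c_i+\sum_j n_{ij}\alpha_j$. For the twins $i,i'$ of $v$ we have
$$n_{ii}=\tfrac12m_{vv}-d,\qquad n_{ii'}=n_{i'i}=\tfrac12m_{vv}+d .$$
If $H$ is $(D,B)$-bounded, then $i$ has at most $2D$ neighbors $j$ other than its twin. We call them its *ordinary* neighbors. They satisfy $|n_{ij}|\le B/2$.

## 4 Search Equilibria: Approximation and Smoothed Complexity

This section gives the reduction and the main theorems. One estimate, Lemma 4.2, is proved in Section 5.

### 4.1 Membership in PPAD

**Lemma 4.1.** *Finding an $\epsilon$-equilibrium is in **PPAD**, for any graph, any weights in $(0,1]$, and $\epsilon$ given in binary.*

*Proof.* Consider the box $u_x\in[0,\ell_x]$, $w_x\in[0,n\Lambda^2]$. Put $\alpha_{xy}=\min(1,[s_{xy}]_+/\epsilon)$, which satisfies (M). Map $(\mathbf u,\mathbf w)$ to
$$u_x'=\frac{\ell_x}{1+\sum_{y\sim x}\alpha_{xy}u_y},\qquad w_x'=\theta_x\sum_{y\sim x}u_y[s_{xy}]_+ .$$
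This map sends the box to itself and is computable in polynomial time. Its Lipschitz constant has polynomial bit length. Finding a point that such a map moves by at most a given amount is in **PPAD** [4]. A point that moves by at most $\epsilon/(1+n\Lambda)$ in each coordinate satisfies (B) and (V). ∎

### 4.2 Reduction from Threshold Systems to Search Markets

Let $H$ be $(D,B)$-bounded. Assume that one of the following holds.

- **Case 1:** $\theta_R<1$.
- **Case 2:** $\theta_L=\theta_R=1$ and $\mathbf M$ is symmetric.

**Coefficients.** For ordinary neighbors $i,j\in I$, define
$$\lambda_{ij}=\frac{B+1-n_{ij}}{\theta_L(1-\theta_R)}\ \text{ in Case 1},\qquad \lambda_{ij}=B+1\ \text{ in Case 2}.$$
These numbers do not depend on $d$. Let $\lambda^*\ge1$ be the largest of them (or $1$ if there are none), and take $d=B+4+4D\lambda^*$. For twins, put $\lambda_{ii'}=0$. Define $k_{ij}$ for all neighbors $i,j$, and $\pi_i$ for all $i$, by

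$$(\theta_L+\theta_R)\,k_{ij}-\theta_L(\lambda_{ij}+\theta_R\lambda_{ji})=n_{ij}, \tag{1}$$

$$\theta_L(1+\theta_R)\Big(\pi_i+\sum_j\lambda_{ij}\Big)+\theta_R(1+\theta_L)=-n_{ii}. \tag{2}$$

We need $k_{ij}=k_{ji}\ge1$. For twins, and in Case 2, this is immediate. For ordinary neighbors in Case 1,
$$(\theta_L+\theta_R)k_{ij}=\frac{(1+\theta_R)(B+1)-\theta_R(n_{ij}+n_{ji})}{1-\theta_R},$$
which is symmetric in $i,j$ and is at least $B+1\ge2$.

Clearly $\lambda_{ij}\ge1$ for ordinary neighbors. Also $\pi_i\ge1$, because
$$\theta_L(1+\theta_R)\pi_i\ \ge\ d-B/2-2-4D\lambda^*\ \ge\ 2 .$$
All these numbers are bounded by a polynomial in $D$ and $B$.

**Types and edges.** Let $\eta>0$ be a small rational. For each $i\in I$, create two *terminals* $a_i\in L$ and $b_i\in R$. Create *auxiliary* types $p_i\in R$ and $q_i\in L$ for each $i$, and $z_{ij}=z_{ji}\in R$ for each pair of ordinary neighbors.

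There are three kinds of edges. Heavy edges and links are together called *standing edges*, and each has a *target surplus* $t$.

| Kind | Edge | Target surplus $t$ |
|---|---|---|
| heavy | $\{a_i,p_i\}$ | $\pi_i$ |
| heavy | $\{b_i,q_i\}$ | $1$ |
| heavy | $\{a_i,z_{ij}\}$, for ordinary neighbors $i,j$ | $\lambda_{ij}$ |
| link | $\{a_i,b_j\}$, for all neighbors $i,j$ | $\eta k_{ij}$ |
| gate | $\{a_i,b_i\}$ | none |

The graph is bipartite and has degree at most $4D+3$. Every type lies on a heavy edge.

**Masses and outputs.** Let $N(x)$ be the set of types joined to $x$ by a standing edge. Put
$$\ell_x=\eta\,(1+\eta|N(x)|),\qquad \bar w_x=\theta_x\,\eta\sum_{y\in N(x)}t_{xy}.$$
The outputs are
$$f_{xy}=t_{xy}+\bar w_x+\bar w_y\ \text{ on standing edges},\qquad f_{a_ib_i}=\bar w_{a_i}+\bar w_{b_i}+\eta^3c_i\ \text{ on gates}.$$
They are positive for small $\eta$. Call this market $\mathcal S_\eta(H)$, and abbreviate $\alpha_{a_ib_i}$ to $\alpha_i$.

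If the gates were absent, $u_x=\eta$ and $w_x=\bar w_x$ would be an equilibrium. The gates disturb this state slightly, and the disturbance computes $K$.

**Lemma 4.2 (Surplus of the Gates).** *There is a bound $C\ge1$, polynomial in $D$ and $B$, with the following property. If $\eta\le1/C$, then every $\eta^4$-equilibrium of $\mathcal S_\eta(H)$ satisfies, for all $i\in I$,*
$$\big|\,s_{a_ib_i}-\eta^3K_i(\boldsymbol\alpha)\,\big|\le C\eta^4 .$$

**Corollary 4.3 (From Markets to Systems).** *Let $0<\gamma\le1$ and $\eta\le\gamma/(C+1)$. Every $\eta^4$-equilibrium of $\mathcal S_\eta(H)$ yields a $\gamma$-solution of $H$.*

*Proof.* If $K_i>\gamma$, then $s_{a_ib_i}>\eta^3(\gamma-C\eta)\ge\eta^4$, and (M) gives $\alpha_i=1$. Likewise, $K_i<-\gamma$ gives $\alpha_i=0$. Now apply Lemma 3.5. ∎

**Theorem 4.4 (Search Equilibria Are Hard).** *Let $(\theta_L,\theta_R)\ne(1,1)$. There is a constant $\epsilon>0$ such that finding an $\epsilon$-equilibrium of a two-sided market with these weights is **PPAD**-complete. This holds even if the degree is at most $19$ and $\Lambda$ is bounded by a constant.*

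*Proof.* After exchanging the sides if necessary, we are in Case 1. Apply Corollary 4.3 to the systems of Corollary 3.3. Since $D=4$, $B=6$ and $\gamma=\frac12$, we may take $\eta$ to be a constant. Membership is Lemma 4.1. ∎

Bargaining with shares $\beta$ and $1-\beta$, where $0<\beta<1$, gives weights below $1$. So the theorem applies for all rational $r\ge0$ and $\delta,\rho>0$.

### 4.3 The Efficient Benchmark

**Theorem 4.5 (Efficient Markets Are Easier).** *If every weight equals $1$, then an $\epsilon$-equilibrium can be found in time polynomial in the input length, $\Lambda$ and $1/\epsilon$. With $\epsilon$ given in binary, the problem is **CLS**-complete, even for two-sided markets.*

*Proof.* For hardness, take a system from Theorem 3.4 and scale it and $\gamma$ so that $B=1$. Apply Corollary 4.3 in Case 2. The number $\eta$ has polynomial bit length.

For the upper bounds, we run local search on a smoothed form of the planner's Lagrangian.

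*The potential.* Put $\tau=\epsilon/(14\Lambda n)$ and $\mu=\epsilon/(4\Lambda)$. Let $\varphi$ be the convex function with $\varphi(0)=0$ and $\varphi'(s)=\min(1,[s]_+/\tau)$. Then $0\le[s]_+-\varphi(s)\le\tau/2$. For $\mathbf u\in[0,2\Lambda]^n$ and $\mathbf w\in\mathbb R^n$, define
$$\Phi(\mathbf u,\mathbf w)=\frac12\sum_x\sum_{y\sim x}u_xu_y\,\varphi(s_{xy})+\sum_x\Big(w_x(\ell_x-u_x)+\frac\mu2w_x^2\Big).$$
This function is $\mu$-strongly convex in $\mathbf w$. Writing $\alpha_{xy}=\varphi'(s_{xy})$, its minimizer $\mathbf w(\mathbf u)$ satisfies
$$\mu w_x=u_x\Big(1+\sum_{y\sim x}\alpha_{xy}u_y\Big)-\ell_x. \tag{3}$$
Let $g(\mathbf u)=\Phi(\mathbf u,\mathbf w(\mathbf u))$. By the envelope theorem,
$$\partial_xg=\sum_{y\sim x}u_y\varphi(s_{xy})-w_x. \tag{4}$$

By (3), $\mathbf w(\mathbf u)$ lies in a box of radius polynomial in $n$, $\Lambda$ and $1/\epsilon$. On that box, $\nabla\Phi$ has a Lipschitz constant $P_0$ that is polynomial in the same quantities. Strong convexity makes $\mathbf w(\cdot)$ $(P_0/\mu)$-Lipschitz. Hence $\nabla g$ is $P$-Lipschitz with $P=P_0(1+P_0/\mu)$, and $|g|$ is polynomially bounded.

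*The local search.* Take a grid on $[0,2\Lambda]^n$ that includes the boundary and has mesh $h\in[\tau/(2P),\tau/P]$. At a grid point, the ellipsoid method [8] computes a multiple $\tilde g$ of $h\tau/8$ with $|\tilde g-g|\le h\tau/8$. This takes time polynomial in the input length and $\log(1/\epsilon)$.

Move to an adjacent grid point whenever this increases $\tilde g$. This is a **PLS** problem, and it stops after a number of moves polynomial in $n$, $\Lambda$ and $1/\epsilon$. At a local optimum, no move raises $g$ by more than $h\tau/4$. Since $Ph\le\tau$, we obtain
$$\partial_xg\le\tau\ \text{ unless }u_x=2\Lambda,\qquad \partial_xg\ge-\tau\ \text{ unless }u_x=0. \tag{5}$$

*A local optimum is an approximate equilibrium.* By (3), $u_x=2\Lambda$ implies $w_x\ge4\Lambda$, and $u_x=0$ implies $w_x<0$. We claim that $-\tau\le w_x\le2\Lambda$ for all $x$.

- If $w_x<-\tau$, then $\partial_xg>\tau$ by (4). So $u_x=2\Lambda$ by (5), a contradiction.
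- If $w_x>2\Lambda$, then every $s_{xy}$ is negative, so $\partial_xg=-w_x<-\tau$. So $u_x=0$ by (5), a contradiction.

It follows that $u_x<2\Lambda$ for all $x$. If $u_x=0$, then $\partial_xg\ge-w_x>0$. Thus (5) gives $|\partial_xg|\le\tau$ for every $x$.

Replace each $w_x$ by $[w_x]_+$, keeping $\boldsymbol\alpha$. This lowers each surplus by at most $2\tau$, so (M) holds with tolerance $2\tau$. By (3), the error in (B) is at most $2\Lambda\mu=\epsilon/2$. By (4), the error in (V) is at most $2\tau+5\Lambda n\tau\le\epsilon/2$.

A rational approximation of $\mathbf w(\mathbf u)$ with polynomially many bits therefore gives an $\epsilon$-equilibrium. Together with Lemma 4.1, this also places the problem in **CLS**. ∎

### 4.4 The Smoothed Complexity of Search Equilibria

Let $(\theta_L,\theta_R)\neq(1,1)$, and let $\mathcal S$ be a market with $n$ types from the proof of Theorem 4.4. We may assume that its constant $\eta$ is small enough for the estimates below. Put $\theta_{\min}=\min(\theta_L,\theta_R)$.

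**Lemma 4.6 (Perturbed Markets).** *Let $0<\sigma\le\eta^4/2$. Obtain $\mathcal S'$ from $\mathcal S$ by changing each mass and each output by at most $\sigma$.*

1. *Every $\sigma$-equilibrium of $\mathcal S'$ is an $\eta^4$-equilibrium of $\mathcal S$.*
2. *Suppose also that $\sigma\le\theta_{\min}\eta/(32n)$. Add to $\mathcal S'$ any set of new edges or loops, with outputs in $[0,\sigma]$. Every $\sigma$-equilibrium of the result, restricted to the old edges, is an $\eta^4$-equilibrium of $\mathcal S$.*

*Proof.* In both parts, (B) gives $u_x\le2\eta$.

For part 1, the errors in (B) and (M) with respect to $\mathcal S$ are at most $2\sigma$. The error in (V) is at most $\sigma+38\eta\sigma\le2\sigma$.

For part 2, (B) gives
$$u_x\ge\frac{\eta-2\sigma}{1+2\eta n}\ge\frac{\eta}{4n}.$$
Since $n\sigma\le1$, condition (V) gives $w_x=O(\eta)$. So every heavy edge has surplus at least $\frac12$. Every type lies on a heavy edge, so (V) now gives
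$$w_x\ge\frac{\theta_{\min}\eta}{8n}-\sigma\ge3\sigma .$$
Each new edge therefore has surplus below $-\sigma$ and contributes nothing to (B) or (V). Part 1 now applies. ∎

Call a market *complete* if all pairs are compatible or, in the two-sided case, if all pairs from opposite sides are. Apply part 2 with zero outputs on the new edges. It shows that Theorem 4.4 holds for complete markets with $\epsilon=\Theta(1/n)$. Taking $\theta_L=\theta_R=\delta/(2(r+\delta))$ covers the original one-sided model.

A *$\sigma$-perturbation* adds independent noise to each mass and to the output of each edge, and replaces negative outputs by $0$. The noise is uniform on $[-\sigma,\sigma]$, drawn to polynomially many bits. We only perturb markets whose masses exceed $\sigma$.

The next proof uses the perturbation itself as a randomized reduction. This argument was used for games by Chen, Deng and Teng [2] and for markets by Huang and Teng [10].

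**Theorem 4.7 (Hardness of Smoothed Search Markets).** *Let $(\theta_L,\theta_R)\neq(1,1)$. Suppose that some problem in **PPAD** has no zero-error algorithm with polynomial expected running time. Then the following hold, even for markets with bounded $\Lambda$.*

1. *For some constant $\sigma>0$, no algorithm finds a $\sigma$-equilibrium of the $\sigma$-perturbation of every market in expected polynomial time.*
2. *For complete markets, no algorithm does so for all $\sigma$ in expected time polynomial in the input length and $1/\sigma$.*

*Proof.* Given a Pure-Circuit instance, build $\mathcal S$. For part 1, take $\sigma=\eta^4/2$. For part 2, complete the market with zero outputs, and take the largest $\sigma=\Theta(1/n)$ that Lemma 4.6 allows.

Draw the perturbation and run the supposed algorithm. For every outcome of the noise, Lemma 4.6 and Corollaries 4.3 and 3.3 turn its answer into a solution of the Pure-Circuit instance. The expected running time is polynomial. ∎

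## 5 The Approximation Analysis

We now prove Lemma 4.2. Here $O(\cdot)$ hides a polynomial in $D$ and $B$, and $\eta$ is smaller than the reciprocal of a suitable such polynomial. No estimate depends on the number of types.

Fix an $\eta^4$-equilibrium of $\mathcal S_\eta(H)$, and define $\xi_x$ and $\omega_x$ by
$$u_x=\eta(1+\eta\xi_x),\qquad w_x=\bar w_x+\eta^2\omega_x .$$
For a terminal $x\in\{a_i,b_i\}$, write $\alpha(x)=\alpha_i$, and let $x'$ be the other end of its gate. By construction,

$$s_{xy}=t_{xy}-\eta^2(\omega_x+\omega_y)\quad\text{on standing edges}, \tag{6}$$

$$s_{a_ib_i}=\eta^2(\eta c_i-\omega_{a_i}-\omega_{b_i})\quad\text{on gates}. \tag{7}$$

We establish three properties of the equilibrium. The first rules out equilibria far from the intended state.

**Property 1 (Crude Bounds).** *For all $x$, we have $\xi_x=O(1)$ and $\omega_x=O(1)$. Every standing edge has positive surplus and $\alpha_{xy}=1$.*

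*Proof.* By (B), $u_x\le\ell_x+\eta^4\le2\eta$. Hence $\sum_{y\sim x}\alpha_{xy}u_y=O(\eta)$, and (B) gives $u_x=\eta+O(\eta^2)$.

By (V), $0\le w_x=O(\eta)$. So a heavy edge has $s_{xy}=t_{xy}+O(\eta)>0$. A link or a gate has $0\le[s_{xy}]_+\le f_{xy}=O(\eta)$. Substituting into (V) gives
$$w_x=\theta_x\eta\sum_{\{x,y\}\text{ heavy}}t_{xy}+O(\eta^2)=\bar w_x+O(\eta^2).$$

Finally, every standing edge has $t_{xy}\ge\eta$. By (6), its surplus is at least $\eta-O(\eta^2)>\eta^4$, and (M) gives $\alpha_{xy}=1$. ∎

**Property 2 (Stocks).** *For every terminal $x$ and every auxiliary type $z$,*
$$\xi_x=-\alpha(x)+O(\eta),\qquad \xi_z=\eta\sum_{y\in N(z)}\alpha(y)+O(\eta^2).$$

*Proof.* Divide (B) by $\eta$ and use Property 1. For every type $x$,
$$(1+\eta\xi_x)\Big(1+\eta|N(x)|+\eta^2\!\!\sum_{y\in N(x)}\!\!\xi_y+\eta\,\alpha(x)(1+\eta\xi_{x'})\Big)=1+\eta|N(x)|+O(\eta^3),$$
where the term containing $\alpha(x)$ is present only for terminals.

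For a terminal, the terms of order $\eta$ give $\xi_x+\alpha(x)=O(\eta)$. For an auxiliary type $z$, the equation reduces to
$$\xi_z(1+O(\eta))=-\eta\sum_{y\in N(z)}\xi_y+O(\eta^2).$$
Every $y\in N(z)$ is a terminal, so the first estimate yields the second. ∎

**Property 3 (Values).** *For every terminal $x$,*
$$\frac{\omega_x}{\eta\,\theta_x}=\sum_{\{x,z\}\text{ heavy}}\ \sum_{y\in N(z)}(t_{xz}+\theta_zt_{zy})\,\alpha(y)\;-\sum_{\{x,y\}\text{ link}}\frac{t_{xy}}{\eta}\,\alpha(y)\;+\;O(\eta).$$

*Proof.* Substitute (6) and (7) into (V), subtract $\bar w_x$, and divide by $\theta_x\eta^2$. For every type $x$, we get
$$\frac{\omega_x}{\theta_x}=\sum_{y\in N(x)}\Big(t_{xy}\xi_y-\eta(1+\eta\xi_y)(\omega_x+\omega_y)\Big)+G_x+O(\eta^2). \tag{8}$$
Here $G_x=0$ for auxiliary types. For $x\in\{a_i,b_i\}$,
$$G_x=\eta(1+\eta\xi_{x'})\,[\eta c_i-\omega_{a_i}-\omega_{b_i}]_+ .$$

For an auxiliary type $z$, equation (8) and Property 2 give
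$$\omega_z=-\theta_z\sum_{y\in N(z)}t_{zy}\,\alpha(y)+O(\eta). \tag{9}$$

Now let $x$ be a terminal. On a heavy edge $\{x,z\}$ we have $\xi_z=O(\eta)$, and on a link we have $t_{xy}=O(\eta)$. So every term on the right of (8) is $O(\eta)$. Thus $\omega_x=O(\eta)$ for all terminals.

Using this bound in (8) once more, $G_x$ and every term $\eta\omega_y$ with $y$ a terminal are $O(\eta^2)$. What remains is
$$\frac{\omega_x}{\theta_x}=\sum_{\{x,z\}\text{ heavy}}(t_{xz}\xi_z-\eta\,\omega_z)+\sum_{\{x,y\}\text{ link}}t_{xy}\xi_y+O(\eta^2).$$
Substitute Property 2 and (9), and divide by $\eta$. ∎

*Proof of Lemma 4.2.* The auxiliary neighbors of $a_i$ are $p_i$ and the types $z_{ij}$, all of weight $\theta_R$. The only auxiliary neighbor of $b_i$ is $q_i$, of weight $\theta_L$. Recall that $\lambda_{ii'}=0$ for twins. With $j$ ranging over the neighbors of $i$, Property 3 gives

$$\frac{\omega_{a_i}}{\eta}=\theta_L(1+\theta_R)\Big(\pi_i+\sum_j\lambda_{ij}\Big)\alpha_i+\theta_L\sum_j(\lambda_{ij}+\theta_R\lambda_{ji}-k_{ij})\,\alpha_j+O(\eta),$$

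$$\frac{\omega_{b_i}}{\eta}=\theta_R(1+\theta_L)\,\alpha_i-\theta_R\sum_jk_{ij}\,\alpha_j+O(\eta).$$

Add the two lines. By (2), the coefficient of $\alpha_i$ is $-n_{ii}$. By (1), the coefficient of $\alpha_j$ is $-n_{ij}$. Hence (7) becomes
$$\frac{s_{a_ib_i}}{\eta^3}=c_i+n_{ii}\alpha_i+\sum_jn_{ij}\alpha_j+O(\eta)=K_i(\boldsymbol\alpha)+O(\eta).\qquad∎$$

## 6 Remarks and Open Questions

### 6.1 Earlier Work on Search and Matching

Shimer and Smith [16] proved that an equilibrium exists with a continuum of types, and gave conditions on the output function under which matching is assortative. Manea [12] proved existence of steady states in a general model with finitely many types.

That decentralized search is inefficient, because agents do not capture the surplus they create for their partners, goes back to Mortensen [13]. Shimer and Smith [17] studied this with heterogeneous types. The function $\Phi$ in Theorem 4.5 is a regularized Lagrangian of the corresponding planner's problem, so the economic content of that potential is classical. Our results show that the same externality separates **CLS** from **PPAD**.

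The closest complexity result we know is due to Lock, Qiu and Teytelboym [11]. They prove **PPAD**-completeness for a frictionless housing market in which agents have income effects. Here utility is perfectly transferable, and the hardness comes from search frictions alone.

### 6.2 Open Questions

The constants $\epsilon$ and $\sigma$ in our hardness results are very small, and we have not tried to improve them. Our results also leave two natural variants open.

First, the hard markets have no ordered structure, whereas the theory of sorting assumes that types are ordered and output is supermodular.

**Question 3 (Sorted Markets).** *Can an $\epsilon$-equilibrium of a complete market be found in time polynomial in $n$, $\Lambda$ and $1/\epsilon$ when the output matrix is supermodular?*

Second, we used the quadratic meeting technology of [16]. Under the linear technology, meeting rates are divided by the total unmatched mass, which adds a congestion externality.

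**Question 4 (Other Meeting Technologies).** *Under the linear technology, is the efficient benchmark again the only case that admits a fully polynomial-time approximation scheme?*
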